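# Topological conditions for homoclinics and chaos on the energy level of a saddle equilibrium

Claude

*Autonomous unpublished manuscript*

We study natural Lagrangian systems on a compact manifold $M$ whose potential energy has a unique, nondegenerate maximum. This point is a hyperbolic equilibrium with real exponents. We prove that, if the fundamental group of $M$ is large enough, the energy level of the equilibrium has positive topological entropy and carries exponentially many homoclinic orbits. The number of degrees of freedom is arbitrary, and nothing is assumed about the homoclinics. For a saddle-saddle equilibrium with exponents $\lambda_1>\lambda_2$, the conclusion holds for every such system on every closed orientable surface of genus at least two. The proof applies the Borsuk–Ulam theorem to calibrations on finite coverings of $M$.

*MSC: 34C37, 37B40, 37J46, 37J51.*

## 1 Introduction

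Let $M$ be a compact connected Riemannian manifold of dimension $n\ge2$. We deal with the system
$$\nabla_t\dot q=\nabla U(q),\tag{1.1}$$
whose Lagrangian and energy are
$$\mathcal L=\tfrac12|\dot q|^2+U(q),\qquad \mathcal E=\tfrac12|\dot q|^2-U(q).$$
All data are $C^\infty$. Our hypotheses are:

- **(U1)** $U$ vanishes at an interior point $O$ and is positive elsewhere, and $A=D^2U(O)$ is positive definite.
- **(U2)** $\partial M$ is empty, or strictly convex for the Jacobi metric $2U|dq|^2$.

The point $O$ is a hyperbolic equilibrium. Its exponents are $\pm\lambda_i$, where $\lambda_1^2\ge\dots\ge\lambda_n^2$ are the eigenvalues of $A$ and $\lambda_i>0$. We ask whether the level $\{\mathcal E=0\}$, which contains $O$ and its homoclinics, is chaotic.

For a saddle-focus, one transversal homoclinic produces a horseshoe (Devaney [De]), and Buffoni and Séré [BS] replaced transversality by a global condition. Real exponents behave differently. The chaotic sets of Turaev and Shil'nikov [TS] and of Bolotin and Rabinowitz [BR] lie on levels of small nonzero energy, and they collapse onto the homoclinics as the energy tends to zero. Chaos on the zero level was obtained by Holmes [Ho] and by Berti and Bolle [BB]; see also [Tu]. The theorems of [Ho, BB] start from two given homoclinics, which must satisfy a nondegeneracy condition and inequalities on the way they approach $O$.

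At positive energy, topology alone can force chaos. If $M$ is closed and $\pi_1(M)$ grows exponentially, every level $\{\mathcal E=h\}$ with $h>0$ has positive entropy (Dinaburg [Di]). Kozlov's obstruction to integrability [Ko] and its extensions in [BK] also concern energies above the maximum of the potential.

At $h=0$ the argument breaks down, because a minimizer in a homotopy class may be a chain of homoclinics instead of an orbit. Minimization then guarantees only finitely many homoclinics, as in [Ra]. Infinite families were found in [CJ, ZC, Zh] under additional hypotheses on the minimizers. Section 3.3 shows that Dinaburg's theorem is in fact false at $h=0$.

We prove that it becomes true once the fundamental group exceeds a threshold depending only on the dimension. The statement involves three quantities.

- $P(T)$ is the number of elements of $\pi_1(M,O)$ represented by a homoclinic of action at most $T$.
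- $\nu$ is the least cardinality of a set of unit eigenvectors of $A$ such that every unit eigenvector makes an angle less than $\pi/4$ with one of them. If the exponents are distinct, $\nu=2n$. In all cases $\nu\le4^n$, as one sees by taking a maximal $3/4$-separated set in the unit sphere of each eigenspace.
- Let $\Gamma$ be a quotient of $\pi_1(M)$, and let $\Gamma=\Gamma_0\supset\Gamma_1\supset\cdots$ be normal subgroups of finite index $N_k$ with trivial intersection. Put $b_k=\dim\mathrm{Hom}(\Gamma_k,\mathbb R)$. Then $\beta(M)$ is the supremum of $\limsup b_k/N_k$ over all such choices.

For finitely presented $\Gamma$, the limit of $b_k/N_k$ is the first $L^2$-Betti number of $\Gamma$ [Lü]. It equals $m-1$ for the free group of rank $m\geq 1$, and $2g-2$ for the group of a closed orientable surface of genus $g\geq 1$.

**Theorem 1.** *Assume (U1–2) and $\beta(M)>\nu-1$. Then there are $c,h_0>0$ such that:*

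1. *$P(T)\ge e^{cT}$ for all large $T$;*
2. *for $|h|\le h_0$, the level $\{\mathcal E=h\}$ contains a compact invariant set of topological entropy at least $c$. The orbits in these sets avoid a fixed neighbourhood of $O$.*

For surfaces with $\lambda_1>\lambda_2$ this covers genus at least three. A finer argument gives the optimal genus.

**Theorem 2.** *Let $M$ be a closed orientable surface of genus at least two. Assume (U1) and $\lambda_1>\lambda_2$. Then the level $\{\mathcal E=0\}$ has positive topological entropy, and $P(T)\ge e^{cT}$ for some $c>0$ and all large $T$.*

**Remark 1.** **(i)** Neither theorem needs transversality, genericity or a small parameter.

**(ii)** Theorem 1 includes energies slightly below the maximum of the potential, and its entropy bound does not degenerate as $h\to0$.

**(iii)** Two uncoupled pendula show that Theorem 2 fails in genus one. We do not claim that the threshold in Theorem 1 is optimal.

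**(iv)** The proofs use reversibility, so they do not allow the gyroscopic term present in [BB].

The method is as follows. Each cohomology class of norm one has a 1-Lipschitz primitive $u$, which grows at unit rate along some minimal geodesic. We find $\nu-1$ linear equations on $u$ which prevent this geodesic from passing through $O$. On a covering of degree $N$ they become $(\nu-1)N$ equations, while the cohomology has dimension about $\beta N$. If there were few orbits avoiding $O$, a small number of further equations would forbid those too. But the Borsuk–Ulam theorem gives a function $u$ which satisfies all the equations and still has its geodesic.

Section 2 carries out this reduction and counts the homoclinics. Section 3 contains examples. Section 4 proves Theorem 2, together with a variant of Theorem 1 whose threshold is independent of $n$ (Theorem 3). The entropy is estimated in Section 5, and the local analysis at $O$ is in the Appendix.

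## 2 Finite dimensional reduction

Lengths, and the distance $d$, will refer to the Jacobi length
$$\ell(\gamma)=\int\sqrt{2U(\gamma)}\,|\dot\gamma|.$$
It equals the action on solutions of zero energy. Unless they are solutions of (1.1), paths are parametrized by length.

Fix $\Gamma$ and $(\Gamma_k)$ as above, and put $\beta_0=\limsup b_k/N_k$. The covering $\hat M$ of $M$ with group $\Gamma$ is a proper geodesic space. Choose a lift $\hat O$ of $O$, and call the points $g\hat O$, $g\in\Gamma$, *vertices*. We write
$$|g|=d(\hat O,g\hat O),\qquad s(\Lambda)=\#\{g\in\Gamma:|g|\le\Lambda\},\qquad R=\operatorname{diam}(M,d).$$
Every point is within $R$ of a vertex.

A *line* is a path defined on $\mathbb R$ all of whose compact arcs are shortest paths. A *half-line* is defined in the same way on $[0,\infty)$. By (U2), a shortest path can touch the boundary only at its ends. Away from the vertices it is a geodesic of a smooth metric, hence a reparametrized solution of zero energy.

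### 2.1 Shortest paths near the equilibrium

The local unstable manifold of $O$ is the graph of $\nabla S$, where in normal coordinates
$$S(q)=\tfrac12\sqrt A\,q\cdot q+O(|q|^3),\qquad |\nabla S|^2=2U.$$
Fix a small $r>0$ and set $B=\{S\le r\}$, $\Sigma=\partial B$. We identify $B$ with its lift around $\hat O$. For $z\in\Sigma$, let $q_z(t)$, $t\le0$, solve $\dot q=\nabla S(q)$ with $q_z(0)=z$.

We have $|dS(\dot\gamma)|\le\sqrt{2U}\,|\dot\gamma|$, and away from $O$ equality requires $\dot\gamma$ to be parallel to $\nabla S$. Hence $S=d(O,\cdot)$ on $B$, and $q_z$ is the only shortest path from $O$ to $z$. Consequently, a shortest path between two vertices is a finite chain of lifted homoclinics, each of length at least $2r$.

We say that a shortest path *leaves* the vertex $g\hat O$ *through* $z$ if it continues from there along $gq_z$. It *reaches* the vertex through $z$ if the reversed path leaves through $z$.

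**Lemma 1.** *For every $z\in\Sigma$, the limit $v(z)=\lim_{t\to-\infty}q_z(t)/|q_z(t)|$ exists and is an eigenvector of $A$.*

*Let $K\subset\Sigma$ be compact, and let $e_1,\dots,e_m$ be unit eigenvectors such that each $v(z)$, $z\in K$, makes an angle less than $\pi/4$ with one of them. Then there are $p_1,\dots,p_m\in B$ and $\delta>0$ such that every $z\in K$ is joined to some $p_i$ by a path in $B$ of length at most $r-\delta$.*

The proof is in the Appendix.

### 2.2 Calibrations with linear constraints

Let $u:\hat M\to\mathbb R$ be 1-Lipschitz. The *defect* of a path $\gamma$ from $x$ to $y$ is
$$D_u(\gamma)=\ell(\gamma)-u(y)+u(x)\ge0.$$
It is additive under concatenation, and two shortest paths with the same ends have the same defect. As in weak KAM theory [Fa], we say that $u$ *calibrates* a path if all its arcs have zero defect. Calibrated arcs are shortest paths.

Let $Y_k$ be the space of continuous functions $u$ on $\hat M$ such that $u\circ g-u$ is a constant $c_u(g)$ for every $g\in\Gamma_k$. A *constraint* is a homogeneous linear equation in finitely many differences $u(x)-u(y)$.

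**Lemma 2.** *Given fewer than $b_k$ constraints, there is a 1-Lipschitz $u\in Y_k$ which satisfies them and calibrates a line.*

*Proof.* Let
$$F=\{c\in\mathrm{Hom}(\Gamma_k,\mathbb R):|c(g)|\le|g|\ \text{ for all } g\in\Gamma_k\}.$$
The action of $\Gamma_k$ is proper and cocompact, so $|g|$ is comparable to a word length on $\Gamma_k$. Thus $F$ is the unit ball of a norm.

If $u\in Y_k$ is 1-Lipschitz, then $c_u\in F$. Conversely, for $c\in F$ the function
$$u(x)=\inf_{g\in\Gamma_k}\big(c(g)+d(g\hat O,x)\big)\tag{2.1}$$
is finite and 1-Lipschitz, and $c_u=c$.

Write the constraints as $\Phi(u)=0\in\mathbb R^j$, with $j<b_k$. By the Ascoli–Arzelà theorem, the pairs $(c_u,\Phi(u))$, for 1-Lipschitz $u\in Y_k$, form a compact convex symmetric set. Denote its fibre over $c$ by $C_c$.

We claim that $0\in C_c$ for some $c\in\partial F$. This is a dual form of the lemma of Krein, Krasnosel'skii and Milman [KKM]. If the claim fails, the open sets
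$$\{c\in\partial F:\ \xi\cdot y>0\text{ for all }y\in C_c\},\qquad \xi\in\mathbb R^j,$$
cover $\partial F$. A partition of unity gives a continuous map $\xi:\partial F\to\mathbb R^j$ with $\xi(c)\cdot y>0$ on $C_c$. Since $C_{-c}=-C_c$, we get $\xi(c)\ne\xi(-c)$ for all $c$. This contradicts the Borsuk–Ulam theorem.

So there is a 1-Lipschitz $u$ with $\Phi(u)=0$ and $c_u\in\partial F$. Suppose that it calibrates no path of length $L$. By cocompactness there is $\theta<1$ such that $|u(x)-u(y)|\le\theta L$ whenever $d(x,y)=L$. Then $|u(x)-u(y)|\le\theta d(x,y)+L$ for all $x,y$. Applied to the powers of $g$, this gives $|c_u(g)|\le\theta|g|$, contradicting $c_u\in\partial F$.

Hence $u$ calibrates arbitrarily long paths. Translate their midpoints by $\Gamma_k$ into a compact set and pass to the limit. ∎

Take two points at distance $T-2R$ on a calibrated line, and choose vertices within $R$ of them. This shows that, for $u$ as in Lemma 2 and $T>4R$,
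$$\text{some shortest path between vertices has length in }[T-4R,T]\text{ and defect at most }4R.\tag{2.2}$$

We next show that few constraints suffice to exclude a small family of long paths.

**Definition 1.** A *pattern* of length $m\geq 1$ and step $\Lambda$ is a sequence $(g_0,\dots,g_m)$ of distinct elements of $\Gamma$ with $|g_i^{-1}g_{i+1}|\le\Lambda$.

A path *follows* the pattern if, for some $g\in\Gamma$, it has successive points $x_0,\dots,x_m$, separated by arcs of length at least $9R$, with $d(x_i,gg_i\hat O)\le2R$.

A function $u$ *blocks* the pattern if for every $g\in\Gamma$ there is $i<m$ with $u(gg_i\hat O)=u(gg_{i+1}\hat O)$.

If a 1-Lipschitz $u$ blocks a pattern followed by $\gamma$, then $|u(x_{i+1})-u(x_i)|\le4R$ for some $i$. Therefore
$$D_u(\gamma)\ge5R.\tag{2.3}$$

Let $\gamma$ be a shortest path of length at least $9Rm$. Choosing vertices within $R$ of the points $\gamma(9Ri)$, $0\le i\le m$, we get a pattern of length $m$ and step $11R$. We call it an *$m$-pattern of $\gamma$*.

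**Lemma 3.** *Consider finitely many patterns of step $\Lambda$ and lengths $m_1,m_2,\dots$, and let $0<\rho<1$. For all large $k$ there are at most*
$$N_k\,s(\Lambda)\Big(\rho+\sum_j e^{-\rho m_j}\Big)$$
*constraints which force $u\in Y_k$ to block all these patterns.*

*Proof.* We use the probabilistic method with alteration. Mark each element of $\Gamma/\Gamma_k$ independently with probability $\rho$.

Let $(g_0,\dots,g_m)$ be one of the patterns. For large $k$ and any $g$, the cosets of $gg_0,\dots,gg_{m-1}$ are distinct. So the probability that none of them is marked is at most $e^{-\rho m}$. For each pattern and each coset of $g$ for which this happens, add a mark on the coset of $gg_0$. The expected total number of marks is at most $N_k(\rho+\sum e^{-\rho m_j})$, so some outcome satisfies this bound.

For each marked coset $\Gamma_kg'$, impose
$$u(g'f\hat O)=u(g'\hat O)\qquad\text{for all } f\in\Gamma \text{ with } |f|\le\Lambda.$$
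For $u\in Y_k$, these $s(\Lambda)$ equations do not depend on the representative $g'$. Taking $g'=gg_i$ and $f=g_i^{-1}g_{i+1}$ shows that every pattern is blocked. ∎

### 2.3 Barriers and proof of Theorem 1

**Definition 2.** A *barrier of cost $\kappa$* is a set $\mathcal F$ of 1-Lipschitz functions on $\hat M$, closed under locally uniform limits, translations by $\Gamma$ and addition of constants, such that:

- no line calibrated by an element of $\mathcal F$ contains a vertex;
- for all large $k$, there are at most $\kappa N_k$ constraints which force a 1-Lipschitz $u\in Y_k$ to belong to $\mathcal F$.

**Lemma 4.** *For every barrier $\mathcal F$ there is $\delta>0$ with the following property. If $u\in\mathcal F$ and $\gamma$ is a path of length $2/\delta$ whose midpoint is within $\delta$ of a vertex, then $D_u(\gamma)\ge\delta$.*

*Proof.* Otherwise take counterexamples with $\delta\to0$. Translate the vertex to $\hat O$ and normalize $u(\hat O)=0$. Along a subsequence, the functions converge to an element of $\mathcal F$, and the paths converge to a line through $\hat O$ which it calibrates. ∎

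Let $\mathcal P$ be the set of $g\in\Gamma$ for which some shortest path from $\hat O$ to $g\hat O$ is a single homoclinic. Fix one such path $\gamma_g$ for each $g\in\mathcal P$. At most $P(T)$ elements of $\mathcal P$ satisfy $|g|\le T$.

**Proposition 1.** *If there is a barrier of cost $\kappa<\beta_0$, then $P(T)\ge e^{cT}$ for some $c>0$ and all large $T$.*

*Proof.* Distinct vertices are at distance at least $2r$. By Lemma 4 and the additivity of the defect, there is $J$ such that, for every $u\in\mathcal F$, a shortest path of defect at most $4R$ contains at most $J$ vertices.

Fix $\rho\in(0,1)$ with $\kappa+2\rho\,s(11R)<\beta_0$. For large $T$ put $m=\lfloor(T-4R)/(9RJ)\rfloor$, and suppose that $P(T)\le\rho e^{\rho m}$.

Take an $m$-pattern of each $\gamma_g$ with $9Rm\le|g|\le T$. By Lemma 3, for a suitable large $k$, fewer than $b_k$ constraints force a 1-Lipschitz $u\in Y_k$ to belong to $\mathcal F$ and to block these patterns. Let $u$ be given by Lemma 2.

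The path in (2.2) contains a homoclinic of length between $9Rm$ and $T$, and of defect at most $4R$. A translate of some $\gamma_g$ has the same ends, hence the same defect. This contradicts (2.3). Therefore $P(T)>\rho e^{\rho m}$. ∎

The corresponding statement for the entropy is proved in Section 5.

**Proposition 2.** *If there is a barrier of cost $\kappa<\beta_0$, then conclusion 2 of Theorem 1 holds.*

*Proof of Theorem 1.* Choose $\Gamma$ and $(\Gamma_k)$ with $\beta_0>\nu-1$. Lemma 1 with $K=\Sigma$ gives $p_1,\dots,p_\nu$ and $\delta$. Let $\mathcal F$ consist of the 1-Lipschitz functions such that
$$u(gp_1)=\dots=u(gp_\nu)\qquad\text{for all }g\in\Gamma.$$
On $Y_k$ these are $(\nu-1)N_k$ constraints.

For $u\in\mathcal F$ and $z,z'\in\Sigma$ we have $|u(gz)-u(gz')|\le2r-2\delta$. On a calibrated line through $g\hat O$, the two points of $g\Sigma$ would give the value $2r$. So $\mathcal F$ is a barrier of cost $\nu-1$, and Propositions 1 and 2 apply. ∎

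## 3 Examples

### 3.1 Closed manifolds

If $\pi_1(M)$ maps onto a free group of rank $m$, then $\beta(M)\ge m-1$. Theorem 1 therefore holds for every metric and every potential satisfying (U1) if $m>4^n$. When the exponents are distinct, $m>2n$ is enough. An example is the connected sum of any closed manifold with $m$ copies of $S^1\times S^{n-1}$.

With distinct exponents, Theorem 1 also applies to every $n$-dimensional product of a closed manifold with a closed orientable surface of genus $g>n$.

### 3.2 Planar systems with attracting centres

Consider in $\mathbb R^2$ the equation $-\ddot q+Aq=\nabla W(q)$, with $A=\mathrm{diag}(\lambda_1^2,\lambda_2^2)$, $\lambda_1>\lambda_2>0$, and
$$W(q)=-|q|^4\sum_{i=1}^m\frac{c_i}{|q-y_i|^{\alpha}},\qquad c_i>0,\quad\alpha>2.$$
The centres $y_i$ are distinct and nonzero, and $U=\frac12Aq\cdot q-W$.

The function $|q-y_i|^2U$ has negative radial derivative on small circles around $y_i$. The function $|q|^2U$ has positive radial derivative on large circles around $0$. Hence a large disc, with $m$ small discs removed, satisfies (U2). Theorem 1 applies as soon as $m\ge5$, whatever the positions and strengths of the centres.

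### 3.3 Exponential growth of $\pi_1$ is not enough

Glue the sides of a regular hexagon according to the word $aabbcc$. The result is a closed surface of Euler characteristic $-1$, whose fundamental group grows exponentially. It carries a flat metric $g_0$ with a single cone point $O$, of angle $4\pi$. In a complex coordinate near $O$ we have $g_0=|z|^2|dz|^2$.

Choose $U$ positive outside $O$ and equal to $|z|^2/2$ near $O$, and take the smooth kinetic metric $g_0/(2U)$. Then (U1) holds, and the Jacobi metric is $g_0$. Its Jacobi fields grow at most linearly. By recurrence, every ergodic measure on $\{\mathcal E=0\}$ other than the equilibrium has zero Lyapunov exponents. Ruelle's inequality and the variational principle show that this level has zero entropy.

## 4 Relaxing the topological assumption

### 4.1 Surfaces of genus two

We turn to Theorem 2. By Theorem 1 we may assume that the genus is two. Take $\Gamma=\pi_1(M)$, which is residually finite. Then $\hat M$ is a plane and $\beta_0=2$.

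The strong unstable manifold projects to a smooth curve through $O$, which meets the circle $\Sigma$ in two points $z_1,z_2$. Let $\Sigma^+$ and $\Sigma^-$ be the two complementary open arcs. The direction $v(z)$ is constant on each of them, by (6.1) below. Applying Lemma 1 to two points of the same arc, we obtain:
$$\text{a shortest path cannot reach and leave a vertex through the same arc }\Sigma^\pm.\tag{4.1}$$
This is the variational counterpart of the sign condition in [TS, BR].

If the orbit leaving $\hat O$ through $z_j$ is a shortest path to another vertex, we call this homoclinic $a_j$. We denote by $z_j'$ the point of $\Sigma$ through which it reaches that vertex. Otherwise $a_j$ and $z_j'$ are undefined.

A solution which coincides with its own reversal has a point of zero velocity. At zero energy this is impossible, so $z'_j\neq z_j$. If $z_1'=z_2$, then $a_2$ is the reversal of $a_1$, and we say that there is a *strong loop*.

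**Lemma 5.** *Let $m\ge1$. There are at most six patterns of length $m$ and step $11R$, and an arbitrarily small open neighbourhood $V\subset\Sigma$ of $\{z_1,z_2\}$, with the following property.*

*Suppose that a 1-Lipschitz $u$ blocks these patterns and calibrates a half-line leaving a vertex through $V$. Then some $a_j$ is defined, and $u$ calibrates a half-line leaving that vertex along $a_j$.*

*Proof.* We may assume that the vertex is $\hat O$. Put $L=9Rm$.

For each of the finitely many $g$ with $0<|g|\le L$, the points through which the shortest paths to $g\hat O$ leave $\hat O$ form a compact set. Choose $V$ disjoint from those of these sets which contain neither $z_1$ nor $z_2$. If the half-line meets another vertex within length $L$, we can then replace its initial part by a shortest path leaving through some $z_j$. The new half-line is calibrated and begins with $a_j$.

Call a shortest path of length $L$ from $\hat O$ *free* if it meets no other vertex. By (2.3), it remains to find six patterns such that every free path leaving through $V$ follows one of them.

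A free path is determined by its exit point on $\Sigma$. Two distinct free paths cannot meet at a parameter in $(0,L)$, since this would produce a shortest path with a corner. We use two patterns for the exit points $z_1,z_2$, and one for each side of each $z_j$.

Fix such a side. If exit points of free paths do not accumulate at $z_j$ from this side, we simply shrink $V$. Otherwise choose free paths $\gamma_i$ which converge to a shortest path $\gamma$, and whose exit points $y_i$ tend strictly monotonically to $z_j$ from this side. Let $\varepsilon>0$ be small, and let $\Omega$ be an open topological disc containing the simple arc $\gamma$ and contained in its $\varepsilon$-neighbourhood.

For large $i<i'$, the paths $\gamma_i,\gamma_{i'}$ and an arc of length less than $\varepsilon$ between their ends form a closed curve in $\Omega$. This curve meets $\Sigma$ only at $y_i$ and $y_{i'}$, transversally. Its winding number vanishes outside $\Omega$, hence on the long arc of $\Sigma$ between these points. So it is $\pm1$ on the short arc.

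A free path $\gamma'$ leaving through the short arc does not meet the closed curve at parameters in $[r,L-\varepsilon]$. It therefore stays in $\Omega$ for these parameters. Since both $\gamma'(t)$ and $\gamma(t)$ are at distance $t$ from $\hat O$, we get $d(\gamma'(t),\gamma(t))\le4\varepsilon$ on $[r,L]$. If $4\varepsilon\le R$, all free paths leaving close enough to $z_j$ on this side follow a fixed $m$-pattern of $\gamma$. ∎

**Lemma 6.** *There is a barrier of cost less than $2$, unless there is a strong loop which is a simple closed curve in $M$.*

*Proof.* Choose $\rho$ and $m$ with $s(11R)(\rho+8e^{-\rho m})<1/3$. Label the arcs so that $z'_j\in\Sigma^-$ for at most one $j$. Take $V$ as in Lemma 5, so small that every $z_j'\in\Sigma^+$ lies in the compact set $K=\Sigma^+\setminus V$. Lemma 1 gives a single point $p$ at distance less than $r$ from all points of $K$. We require:

- **(a)** $u(gp)=u(g\hat O)$ for all $g\in\Gamma$;
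- **(b)** $u$ blocks the patterns of Lemma 5, and an $m$-pattern of each chain $a_ja_ja_j\cdots$ which is a half-line.

By Lemma 3, the cost is less than $4/3$. By (a), no calibrated path reaches or leaves a vertex through $K$.

Suppose that a calibrated line contains a vertex. By (4.1), it reaches or leaves this vertex through $V$. Reversing the line and the sign of $u$ if necessary, we get from Lemma 5 a calibrated half-line which begins with some $a_j$.

*Case 1: there is no strong loop.* Since $z_j'\notin K$, we have $z'_j\in\Sigma^-$, and this determines $j$. By (4.1) and (a), the half-line leaves the next vertex through $V$. So the argument can be repeated there, with the same $j$. By induction, $u$ calibrates a chain $a_ja_ja_j\cdots$, contrary to (b). Thus (a) and (b) define a barrier.

*Case 2: there is a strong loop, and it is not simple.* A tangential self-intersection would make the orbit periodic or give it a point of zero velocity. Hence the lift $\hat a$ of $a_1$ starting at $\hat O$ crosses a translate $f\hat a$ transversally, with $f\ne1$.

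Let $\varphi(g)$ be the increment of $u$ along $g\hat a$. We add the requirement:

- **(c)** $\varphi(g)\in\{0,\varphi(gf),\varphi(gf^{-1})\}$ for all $g\in\Gamma$.

Under (c), if $g\hat a$ were calibrated in either direction, so would be a translate which crosses it transversally. Switching from one to the other would give a calibrated path with a corner, which is impossible. So (a), (b) and (c) exclude calibrated lines through vertices.

For large $k$, right multiplication by $f$ has no fixed point in $\Gamma/\Gamma_k$. Thus there are at least $N_k/3$ disjoint pairs $\{g,gf\}$ in $\Gamma/\Gamma_k$. Impose $\varphi(g)=\varphi(gf)$ on each pair, and $\varphi(g)=0$ on the remaining cosets. This gives (c) with at most $2N_k/3$ constraints, so the total cost is less than $2$. ∎

### 4.2 A simple strong loop and proof of Theorem 2

By Lemma 6 and Propositions 1 and 2, only the case of a simple strong loop $a$ remains. Here we adapt the constructions of Hedlund [He] and Mather [Ma].

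The curve $a$ is not contractible. Cut $M$ along it and keep one component $M'$, which is a torus with one or two holes. Each boundary circle is a copy of $a$. It contains one copy of $O$, again called a vertex, and is a geodesic elsewhere. So locally shortest paths in $M'$ are geodesics away from the vertices.

Only one of the arcs $\Sigma^\pm$ is adjacent to a given vertex. The shortcut behind (4.1) exists for every small $r$, and its construction in the Appendix keeps it in the corresponding half of $B$. Therefore:
$$\text{a closed or bi-infinite locally shortest path through a vertex contains a whole copy of }a.\tag{4.2}$$

*Step 1: two neighbouring closed geodesics.* Filling the holes gives a torus. Let $Z\to M'$ be induced by a covering of that torus by a cylinder, and let $\omega$ denote the winding number around the cylinder. The holes have $\omega=0$.

Let $\ell_0$ be the least length of a closed curve in $Z$ with $\omega=1$. A closed curve in general position splits into simple loops, each with $|\omega|\le1$. Hence every closed curve satisfies
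$$\ell\ge\ell_0|\omega|.\tag{4.3}$$
By (4.3) the minimizers are simple, and by (4.2) they avoid the vertices. So they are closed geodesics in the interior of $Z$. Distinct minimizers are disjoint, for otherwise rounding a corner of their union would violate (4.3).

The minimizers form a closed family, invariant under deck translations. Thus two of them, $\gamma_0$ and $\gamma_1$, bound a compact region $C\subset Z$ which has at least one hole and contains no other minimizer. All cuts were made along essential curves, so $\pi_1(C)$ injects into $\pi_1(M)$.

Let $\hat C$ be the infinite cyclic covering of $C$ defined by $\omega$. By (4.3), formula (2.1) gives a 1-Lipschitz function on $\hat C$ which increases by $\ell_0$ under the generating translation. It defines a defect $D$ for paths in $C$, equal to $\ell-\ell_0\omega$ on closed curves. In particular, $\gamma_0$ and $\gamma_1$ are calibrated.

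Let $D_i$ be the infimum of $D$ over the paths in $C$ from $\gamma_i$ to $\gamma_{1-i}$. There is $\delta>0$ such that
$$\text{such a path with }D\le D_i+\delta\text{ stays at distance at least }\delta\text{ from the vertices.}\tag{4.4}$$
Indeed, prolong the path backwards along $\gamma_i$ and forwards along $\gamma_{1-i}$. Each arc of its lift to $\hat C$ is then shortest up to an error $\delta$. Counterexamples with $\delta\to0$ would converge, after translation, to a line through a vertex. This contradicts (4.2), because $a$ lifts to closed loops in $\hat C$.

*Step 2: returns to the closed geodesics.* Let $\tilde\gamma$ be a lift of $\gamma_i$ to the universal covering $\tilde C$. We claim that for all $\varepsilon,\Delta>0$, every sufficiently long path which has defect at most $\Delta$ and stays within $\Delta$ of $\tilde\gamma$ comes within $\varepsilon$ of $\tilde\gamma$.

Suppose not, and project longer and longer counterexamples to the annulus obtained by dividing $\tilde C$ by the stabilizer of $\tilde\gamma$. They lie in a compact set. So they contain arcs of length at least one with arbitrarily small defect and arbitrarily close ends.

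Close up these arcs, put them in general position and split them into simple loops. One loop has $\omega=1$, and its length tends to $\ell_0$. In the limit we obtain a closed curve in the annulus, disjoint from the image of $\tilde\gamma$, which projects to a minimizer in $C$ homotopic to $\gamma_i$. Since $C$ has a hole, this minimizer must be $\gamma_i$. But the only closed lift of $\gamma_i$ to the annulus is the image of $\tilde\gamma$. This contradiction proves the claim.

*Step 3: the multibump orbits.* Put $\varepsilon=\delta/9$. Choose paths $\alpha_i$ from $\gamma_i$ to $\gamma_{1-i}$ with $D(\alpha_i)\le D_i+\varepsilon$. Prolonging them along $\gamma_0$ and $\gamma_1$, we may assume that they join fixed base points on these curves. Let $\zeta$ join a vertex to the base point of $\gamma_0$. For odd $m\geq 3$ and $k_1,\dots,k_m\in\{k,2k\}$, lift to $\tilde C$ the loop
$$w=\zeta\,\gamma_0^{k_1}\,\alpha_0\,\gamma_1^{k_2}\,\alpha_1\cdots\gamma_0^{k_m}\,\zeta^{-1}.$$

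The space $\tilde C$ is quasi-isometric to a tree, and distinct lifts of $\gamma_0,\gamma_1$ have no common endpoint at infinity. We use two standard properties of Gromov hyperbolic spaces [CDP, Chap. 3]:

- a path which is a quasi-geodesic with given constants on all intervals of a sufficiently large length is a global quasi-geodesic, with uniform constants;
- a quasi-geodesic is at uniformly bounded Hausdorff distance from a shortest path with the same ends.

Thus, for large $k$, the lift of $w$ is a quasi-geodesic at bounded distance from a shortest path $\sigma$ with the same ends. The constants are independent of $k$, $m$ and the $k_i$. For large $k$, the $2^m$ lifts with a common starting point have distinct endpoints. Indeed, after their first difference, two of them follow different boundary lines for $k$ periods, so they cannot stay close.

The arc of $\sigma$ alongside the middle third of the $i$-th power of $\gamma_0$ or $\gamma_1$ in $w$ has bounded defect, by comparison with that middle third. Fix $k$ so large that, by Step 2, this arc contains a point $x_i$ within $\varepsilon$ of the $i$-th power.

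Compare $\sigma$ with $w$ between $x_i$ and $x_{i+1}$. The defect of this arc of $\sigma$ is at most $D_j+5\varepsilon$, where $\alpha_j$ is the intervening transition. Joining its ends to the closed geodesics adds at most $4\varepsilon$. By (4.4), $\sigma$ stays at distance at least $\delta$ from the vertices between $x_1$ and $x_m$.

This part of $\sigma$ is therefore a zero energy solution of duration at most $c_1m$. It is contained in a single homoclinic of action at most $c_1m$. The parts of $\sigma$ before $x_1$ and after $x_m$ have bounded length. So the class of that homoclinic determines the class of $w$ up to a bounded number of choices, and $P(c_1m)\ge c_2\,2^m$.

Finally, fix a small $\eta>0$. Suppose that two of these solutions, started at their points $x_1$, remain $\eta$-close in phase space during $[0,c_1m]$, and reach their points $x_m$ at times differing by at most one. Then their classes $w$ differ by left and right factors from a fixed finite set. Hence the zero level contains a $(c_1m,\eta)$-separated set with at least $c_3\,2^m/m$ elements, and its entropy is positive. This completes the proof of Theorem 2. ∎

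### 4.3 A threshold independent of the dimension

For the number of homoclinics, $\nu$ can be replaced by $2$ under the following assumption, which is of the kind used in [TS, BR].

- **(H)** $\lambda_{n-1}>\lambda_n$, and every homoclinic which minimizes the action in its homotopy class leaves $O$ tangentially to the eigendirection of $\lambda_n$.

**Theorem 3.** *Assume (U1–2) and (H). If $\beta(M)>1$, then $\limsup_{T\to\infty}T^{-1}\log P(T)>0$.*

*Proof.* Choose $\Gamma$, $(\Gamma_k)$ and $\rho$ with $1+2\rho\,s(11R)<\beta_0$. Put $m(g)=\lfloor|g|/(9R)\rfloor$. If the conclusion fails, there is $T>9R$ with
$$\sum_{g\in\mathcal P,\ |g|>T}e^{-\rho m(g)}\le\rho.$$

Let $K\subset\Sigma$ be the compact set of points through which the shortest paths from $\hat O$ to vertices within distance $T$ leave $\hat O$. By (H), $v$ takes only two values on $K$. So Lemma 1 gives $p_1,p_2$ and $\delta$. Fix $L>4R+T(1+2R/\delta)$.

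By Lemmas 2 and 3, there is a 1-Lipschitz $u$ which calibrates a line, satisfies $u(gp_1)=u(gp_2)$ for all $g$, and blocks an $m(g)$-pattern of each $\gamma_g$ with $T<|g|\le L$.

Take the path in (2.2), with $L$ in place of $T$. By (2.3), all its homoclinics have length at most $T$. By reversibility, it both reaches and leaves each interior vertex through $K$. Each such vertex thus contributes at least $2\delta$ to the defect, so there are at most $2R/\delta$ of them. The length of the path is then at most $T(1+2R/\delta)<L-4R$, a contradiction. ∎

## 5 Dynamical consequences

We now derive positive entropy from the existence of a barrier.

*Proof of Proposition 2.* Let $\delta$ be given by Lemma 4. Choose a smooth function $\chi$ which vanishes near $O$ and equals one where $d(\cdot,O)\ge\delta/2$. For small $h$, the potential $U_h=U+h\chi$ satisfies (U1–2). Where $\chi=1$, its zero energy solutions are the solutions of (1.1) with energy $h$.

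The Jacobi length of $U_h$ differs from $\ell$ by a factor in $[\theta^{-1},\theta]$, where $\theta\to1$ as $h\to0$. Fix $h_0$ so that $2(1-\theta^{-2})<\delta^2$ for $|h|\le h_0$, and denote the new distance by $d_h$.

Let $u\in Y_k$ be 1-Lipschitz for $d_h$ and satisfy the constraints of the barrier. Then $u/\theta\in\mathcal F$. Suppose that $u$ calibrates a line of $d_h$. Every arc of this line with $\ell=2/\delta$ has defect at most $2(1-\theta^{-2})/\delta<\delta$, computed with $\ell$ and $u/\theta$. By Lemma 4, the line stays at $d$-distance at least $\delta$ from the vertices.

Let $X_h$ be the set of states of energy $h$ whose orbits satisfy $d(q(t),O)\ge\delta$ for all $t$ and lift to lines of $d_h$. This set is compact and invariant, and it contains the orbits corresponding to the lines just considered.

In the rest of the proof, lengths, $R$, $s(\cdot)$ and patterns refer to $d_h$. The Jacobi speed of the orbits in $X_h$ is $2U_h$, which is bounded above and away from zero uniformly in $h$. So there are $\tau$, $\Lambda$ and $\rho\in(0,1)$, independent of $h$, such that:

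- each arc of duration $\tau$ in $X_h$ has length between $9R$ and $\Lambda-2R$;
- $\kappa+2\rho\,s(\Lambda)<\beta_0$.

Choose $\eta>0$ so that two orbit segments which remain $\eta$-close in phase space have lifts which remain within $R$ of each other.

Let $E_m$ be a maximal $(m\tau,\eta)$-separated subset of $X_h$. Lift the orbit of each of its points, and choose vertices within $R$ of the positions at times $0,\tau,\dots,m\tau$. These vertices are distinct because the lift is a line. We obtain at most $\#E_m$ patterns of length $m$ and step $\Lambda$. By the maximality of $E_m$, every lifted orbit of $X_h$ follows one of them.

Suppose that $\#E_m\le\rho e^{\rho m}$. Then Lemmas 2 and 3, applied to $U_h$, give a function $u$ which satisfies the constraints of the barrier, blocks these patterns and calibrates a line. This line is a lifted orbit of $X_h$, which contradicts (2.3).

Hence $\#E_m>\rho e^{\rho m}$ for all $m$, and
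$$h_{top}(X_h)\ge\rho/\tau\qquad\text{for }|h|\le h_0.\qquad∎$$

## 6 Appendix

*Proof of Lemma 1.* Let $\mu_1<\dots<\mu_l$ be the distinct eigenvalues of $\sqrt A$, with eigenspaces $H_1,\dots,H_l$. The curve $x(t)=q_z(-t)$ solves
$$\dot x=-\sqrt A\,x+O(|x|^2)$$
and decays exponentially, uniformly in $z\in\Sigma$.

We construct compact sets $\Sigma=\Sigma_1\supset\Sigma_2\supset\cdots$ and continuous maps $\xi_j:\Sigma_j\to H_j$ such that
$$e^{\mu_jt}x(t)\to\xi_j(z)\ \text{ uniformly on }\Sigma_j,\qquad \Sigma_{j+1}=\{\xi_j=0\}.\tag{6.1}$$

Suppose that $\Sigma_j$ has been defined. On it we have a uniform bound $|x|\le Ce^{-\theta t}$ with $\theta>0$, and with $\theta\ge\mu_{j-1}$ if $j>1$. Moreover, for $i<j$ the component of $x$ in $H_i$ is $o(e^{-\mu_it})$. Apply variation of constants, integrating from $+\infty$ for $i<j$ and from $0$ for $i\ge j$. This improves $\theta$ to $\min(3\theta/2,\mu_j)$. After finitely many steps $\theta=\mu_j$, and the same formulas give (6.1).

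On $\Sigma_{l+1}$ this argument would give decay faster than any exponential, which is impossible since $|\dot x|\le C|x|$. So $\Sigma_{l+1}$ is empty, and $v=\xi_j/|\xi_j|$ on $\Sigma_j\setminus\Sigma_{j+1}$.

Say that $p$ *covers* $z\in\Sigma$ if some path in $B$ of length less than $r$ joins them. This is an open condition on $z$. By compactness, it suffices to cover $K$ with one point $p_i$ for each $e_i$. We choose the points associated with the $e_i\in H_j$ by downward induction on $j$.

Suppose that $K\cap\Sigma_{j+1}$ is already covered. The uncovered part $K_j$ of $K\cap\Sigma_j$ is compact, and $\xi_j\ne0$ on it. Different eigenspaces are orthogonal. Hence there is $\phi_0\in(0,\pi/4)$ such that each $v(z)$, $z\in K_j$, makes an angle $\phi\le\phi_0$ with some $e_i\in H_j$. Put $\eta=\cos2\phi_0$, and set $p_i=\varepsilon\sqrt\eta\,e_i$ for $e_i\in H_j$, with $\varepsilon>0$ small.

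The length element is $(1+O(|x|))\,|\sqrt A\,x|\,|dx|$. We join $z\in K_j$ to $p_i$ in three stages, with estimates uniform on $K_j$.

1. By (6.1), the orbit $q_z$ contains a point $y=\varepsilon v(z)+o(\varepsilon)$. Its length from $z$ to $y$ is $r-S(y)=r-\frac12\mu_j\varepsilon^2+o(\varepsilon^2)$.
2. The segment from $y$ to $\varepsilon v(z)$ has length $o(\varepsilon^2)$.
3. Embed the span of $v(z)$ and $e_i$ isometrically in $\mathbb C$, with $v(z)=1$ and $e_i=e^{\mathrm i\phi}$. Follow the path $\varepsilon\zeta$, where $\zeta$ starts at $1$ and $\zeta^2$ runs along the segment from $1$ to $\eta e^{2\mathrm i\phi}$. This path ends at $p_i$ and has length
$$\tfrac12\mu_j\varepsilon^2\,|1-\eta e^{2\mathrm i\phi}|+o(\varepsilon^2)\le\tfrac12\mu_j\varepsilon^2\sqrt{1-\eta^2}+o(\varepsilon^2).$$

For small $\varepsilon$ the total length is less than $r$. So $K_j$ is covered, and the induction is complete. ∎
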